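\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\B}{\mathcal{B}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\Vect}{\operatorname{Vec}}
\newcommand{\sVec}{\operatorname{sVec}}
\newcounter{letter}
\newenvironment{alist}{\begin{list}{(\alph{letter})}{\usecounter{letter}}}{\end{list}}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{defn}{Definition}
\theoremstyle{definition}
\newtheorem{rem}{Remark}

\begin{document}
\title[Minimal Modular Extensions]{Minimal Modular Extensions of
Super-Modular and Premodular Categories}
\author{Claude}
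\date{Autonomous unpublished manuscript}

\begin{abstract}
Every super-modular category is shown to have a minimal modular
extension, with no assumption of unitarity or positivity. This answers a
question which goes back to M\"uger and was left open by Johnson-Freyd
and Reutter. If the transparent fermion has twist $-1$ the ribbon
structure extends to all sixteen minimal nondegenerate extensions, and if
it has twist $+1$ it extends to exactly four. One step parallels Sawin's
observation that a transparent object of twist $-1$ detects the parity of
a framing. Second, the obstruction to extending the ribbon structure is
determined for an arbitrary premodular category. When the transparent
objects form $\Rep(G,z)$ and have positive dimensions it is a single class
in $H^2(G,\pm1)$, and the classes that occur are exactly those inflated
from $G/\langle z\rangle$.
\end{abstract}
\maketitle

\section*{Introduction}

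Two questions about enlarging a ribbon category to a modular one are
answered in this article. Both come from M\"uger \cite{Muger03}, who asked
whether such an enlargement can always be made minimally, so that nothing
new centralizes the original category. Drinfeld showed that in general it
cannot (see \cite{JFR24}). Attention then turned to \emph{super-modular}
categories, the ribbon fusion categories whose only nontrivial simple
transparent object is a fermion. There a positive answer became known as
the sixteen-fold way conjecture \cite{BGH17,DNO13}.

Johnson-Freyd and Reutter \cite{JFR24} proved that the braided category
underlying a super-modular category has a minimal \emph{nondegenerate}
extension. To make that extension modular one must also extend the ribbon
structure. They did so when all quantum dimensions are positive, and
recorded the general case as open \cite[Section 1.3]{JFR24}. It is still
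listed as open in \cite{Atlas26}. This is our first question. The second
is the same question for a ribbon fusion category with arbitrary
transparent objects: once a minimal nondegenerate extension exists, can
anything prevent a minimal modular one?

We show that every super-modular category has a minimal modular extension
(Theorem~\ref{th:exist}). For other categories of transparent objects
there is a further obstruction, which we identify
(Theorems~\ref{th:criterion} and~\ref{th:positive}) and realize
(Theorem~\ref{th:realize}).

One step of the proof resembles Sawin's construction of invariants of spin
three-manifolds \cite{Sawin02}. He observed that a transparent object of
twist $-1$, which he called \emph{odd}, is invisible on a link component
of even framing and contributes a sign on one of odd framing. He also
observed that the integral of a factorizable Hopf algebra remains a good
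surgery label, insensitive to orientation, when there is no ribbon
element. We apply analogues of the two observations to an extension which is
not yet known to be ribbon, and find that they force it to be so.

Section 1 describes the obstructions to extending pivotal and spherical
structures along a crossed braided extension. Section 2 removes them for
super-modular categories, and derives a congruence subgroup theorem.
Section 3 treats arbitrary transparent objects. We first describe each
section and the earlier work on which it draws.

\subsection*{Double duals and graded extensions}

Suppose the neutral component of a graded tensor category is pivotal. On
each other component the double dual is then a module functor, and so is
tensor product with an invertible object. If these objects are trivial,
what remains is a $2$-cocycle. An obstruction theory of this kind is
developed in \cite{CJN25}, and is closely related to Schaumann's traces on
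module categories \cite{Schaumann13}. We claim no novelty for its general
shape, and prove directly the version we need. The useful feature of the
crossed braided case is that the invertible objects must be transparent.

\subsection*{Modular extensions of super-modular categories}

For a super-modular category only two things can go wrong. The double dual
might be tensor product with the fermion, or the twist might extend but
change sign under duality. When the fermion is odd, the first is excluded
by its self-braiding. To exclude the second we label the $+1$-framed unknot
by the integral. Its value is nonzero, and since the framing is odd the
original category contributes nothing to it. This is the cancellation used
by Kirby and Melvin \cite{KM91} and in \cite[Section 2.5]{Sawin02}. If the
twist changed sign under duality on the new objects, reversing the unknot
would negate its value, which is impossible.

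When the fermion has twist $+1$, the case studied by Lacabanne
\cite{Lacabanne21}, both failures occur. They can be corrected by
multiplying by one of Kitaev's sixteen categories \cite{Kitaev06}. None of
these arguments needs semisimplicity, which enters only when we quote
\cite{JFR24} for the existence of a nondegenerate extension.

\subsection*{Arbitrary M\"uger centers}

Following Brugui\`eres \cite{Bruguieres00} and Sawin, we divide by the
transparent bosons of trivial twist. A minimal nondegenerate extension
then becomes graded by the group $G$ attached to the transparent objects,
and Section 1 applies. If the transparent objects have positive
dimensions, Section 2 disposes of all the obstruction except one class in
$H^2(G,\pm1)$. Unlike the obstruction behind Drinfeld's example, this class
depends on the ribbon structure.

\section{Double Duals and Graded Extensions}

\subsection{Twists and minimal extensions}

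The ground field is algebraically closed of characteristic zero. Tensor
categories are finite, and \cite{EGNO15} is our reference for them. We
suppress associators and the canonical isomorphisms by which the double
dual commutes with tensor products and tensor functors.

In a braided category write $\mu_{X,Y}=c_{Y,X}c_{X,Y}$ for the monodromy.
A \emph{twist} is a natural automorphism $\theta$ of the identity with
$$\theta_{X\otimes Y}=(\theta_X\otimes\theta_Y)\mu_{X,Y},$$
and it is a \emph{ribbon structure} if $\theta_{X^*}=(\theta_X)^*$. Recall
that the Drinfeld isomorphism $u_X\colon X\to X^{**}$ is natural and
satisfies
\begin{equation}\label{eq:u}
u_X\otimes u_Y=u_{X\otimes Y}\,\mu_{X,Y}.
\end{equation}
The formula $j=u\theta$ is a bijection from twists to pivotal structures.
In a fusion category it matches ribbon structures with spherical ones
\cite[Sections 8.9 and 8.10]{EGNO15}.

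The \emph{centralizer} $\B'$ of a tensor subcategory $\B\subset\M$ consists
of the objects having trivial monodromy with all of $\B$. The centralizer
of $\B$ in itself is its \emph{M\"uger center}, whose objects are called
\emph{transparent}. The category is \emph{nondegenerate} if its M\"uger
center is $\Vect$, and \emph{slightly degenerate} if it is $\sVec$. In a
nondegenerate category $\B''=\B$ for every tensor subcategory
\cite{Muger03,DGNO10,Shimizu19}. A ribbon fusion category is called
\emph{premodular}. It is \emph{modular} if it is nondegenerate and
\emph{super-modular} if it is slightly degenerate.

\begin{defn}
Let $\B$ be braided with M\"uger center $\E$. A \emph{minimal nondegenerate
extension} of $\B$ is a braided embedding $\B\subset\M$ with $\M$
nondegenerate and $\B'=\E$, or equivalently $\E'=\B$. If $\B$ is a fusion
category we ask that $\M$ be one too. A \emph{minimal modular extension} of
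a premodular $\B$ is such an $\M$ with a ribbon structure extending that of
$\B$.
\end{defn}

We use three known facts about these extensions.
\begin{enumerate}
\item Every slightly degenerate braided fusion category has a minimal
nondegenerate extension \cite[Main Theorem]{JFR24}.
\item Let $\B$ be a braided fusion category, and let $\M$ and $\N$ be
minimal nondegenerate extensions of $\B$ and $\E$. The local modules in
$\M\boxtimes\N$ over the canonical algebra $\bigoplus_V V\boxtimes V^*$,
with $V$ running over the simple objects of $\E$, form another minimal
nondegenerate extension $\M*\N$ of $\B$. This operation makes the extensions
of $\E$ a finite abelian group, acting freely and transitively on those of
$\B$ \cite{LKW17}. (That paper is written for unitary categories, but its
argument for these statements uses only \'etale algebras.)
\item For $\E=\sVec$ the group is $\Z_{16}$. Eight of its elements are Ising
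categories, four are pointed with group $\Z_4$, and four are pointed with
group $\Z_2\times\Z_2$ \cite{Kitaev06,DNO13,LKW17}.
\end{enumerate}

\subsection{Extending a pivotal structure}

Let $\D=\bigoplus_{g\in G}\D_g$ be a tensor category faithfully graded by a
finite group. The first lemma is standard (compare \cite{ENO10}).

\begin{lem}\label{lm:functors}
The assignment $Y\mapsto(-\otimes Y)$ is an equivalence from $\D_h$ to the
category of right exact left $\D_1$-module functors $\D_g\to\D_{gh}$. In
particular a module autoequivalence of $\D_g$ is tensor product with an
invertible object of $\D_1$, and a module automorphism of the identity
functor of $\D_g$ is a scalar.
\end{lem}

\begin{proof}
Fix a nonzero $X\in\D_g$. The algebra $R=X\otimes X^*$ lies in $\D_1$ and is
Morita equivalent in $\D$ to the unit. Hence $Z\mapsto Z\otimes X^*$
identifies $\D_g$ with the right $R$-modules in $\D_1$, and
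$Y\mapsto X\otimes Y$ identifies $\D_h$ with the left $R$-modules in
$\D_{gh}$. A right exact module functor on right $R$-modules is the same
thing as a left $R$-module in the target, namely its value on $R$.
\end{proof}

Now suppose that $\D$ is \emph{$G$-crossed braided}
\cite[Section 8.24]{EGNO15}. Thus $G$ acts by tensor autoequivalences, and
for $X\in\D_g$ there are natural isomorphisms
$c_{X,Y}\colon X\otimes Y\to g(Y)\otimes X$ satisfying hexagon axioms. A
braided category graded by an abelian group is an example, with the trivial
action. As in the braided case, the hexagon axioms express the crossings of
dual objects as mates of the original ones, so that
$(c_{X,Y})^{**}=c_{X^{**},Y^{**}}$. For $Y\in\D_1$ and $X\in\D_g$ we still
write
$$\mu_{Y,X}=c_{X,Y}c_{Y,X}\colon Y\otimes X\to g(Y)\otimes X.$$

Let $j$ be a $G$-invariant pivotal structure on $\D_1$. It makes the double
dual a module autoequivalence of each $\D_g$. By Lemma~\ref{lm:functors}
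there are an invertible object $a_g\in\D_1$, unique up to isomorphism, and
natural isomorphisms
\begin{equation}\label{eq:psi}
\psi_X\colon X\otimes a_g\to X^{**},\qquad
\psi_{Y\otimes X}=j_Y\otimes\psi_X
\end{equation}
for $X\in\D_g$ and $Y\in\D_1$.

\begin{lem}\label{lm:transparent}
The object $a_g$ is transparent in $\D_1$.
\end{lem}

\begin{proof}
Write $a=a_g$. Naturality of $\psi$ gives
$$(\mu_{Y,X})^{**}(j_Y\otimes\psi_X)
=(j_{g(Y)}\otimes\psi_X)(\mu_{Y,X}\otimes\id_a),$$
and naturality of $\mu$ gives
$$\mu_{Y^{**},X^{**}}(j_Y\otimes\psi_X)
=(g(j_Y)\otimes\psi_X)\,\mu_{Y,X\otimes a}.$$
The left sides agree and $g(j_Y)=j_{g(Y)}$, so
$\mu_{Y,X\otimes a}=\mu_{Y,X}\otimes\id_a$. By the hexagon axioms
$$\mu_{Y,X\otimes a}=(c_{X,Y}\otimes\id_a)(\id_X\otimes\mu_{Y,a})
(c_{Y,X}\otimes\id_a).$$
Taking $X\neq0$ we conclude that $\mu_{Y,a}=\id$.
\end{proof}

A \emph{prolongation} of $j$ is a natural isomorphism
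$j_X\colon X\to X^{**}$ on all of $\D$ which agrees with $j$ on $\D_1$ and
satisfies $j_{Y\otimes X}=j_Y\otimes j_X$ whenever $Y\in\D_1$. By
Lemma~\ref{lm:functors}, one exists if and only if every $a_g$ is trivial,
and it is unique up to a scalar on each $\D_g$ with $g\ne1$.

\begin{lem}\label{lm:cocycle}
For each prolongation there is a scalar $2$-cocycle $w$ on $G$ with
$$j_{X\otimes Y}=w(g,h)\,j_X\otimes j_Y\qquad(X\in\D_g,\ Y\in\D_h).$$
\end{lem}

\begin{proof}
Let $Z\in\D_1$. Applying the naturality of $j$ to
$c_{Z,X}\colon Z\otimes X\to X\otimes Z$ shows that
$j_{X\otimes Z}=j_X\otimes j_Z$. Therefore the natural automorphism
$\alpha_{X,Y}=(j_X\otimes j_Y)^{-1}j_{X\otimes Y}$ satisfies
$$\alpha_{Z\otimes X,Y}=\id_Z\otimes\,\alpha_{X,Y},\qquad
\alpha_{X\otimes Z,Y}=\alpha_{X,Z\otimes Y}.$$
Fix $g$ and $h$. By the first equation and Lemma~\ref{lm:functors},
$\alpha_{X,Y}=\id_X\otimes\beta_Y$ for a natural automorphism $\beta$ of the
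identity of $\D_h$. By the second, $\beta$ is a module automorphism, and so
a scalar $w(g,h)$. Expanding $j$ on a triple product in two ways gives the
cocycle identity.
\end{proof}

\subsection{Extending a spherical structure}

Assume in addition that $\D$ is a fusion category and that $j$ is spherical
on $\D_1$. For a prolongation put
$$d(X)=\Tr(j_X),\qquad \bar d(X)=\Tr\big((j_X^{-1})^*\big),$$
where $\Tr$ is the left quantum trace of a morphism from an object to its
double dual. Recall that $\Tr$ is additive and multiplicative, and is
nonzero on an isomorphism $X\to X^{**}$ with $X$ simple
\cite[Sections 4.7 and 4.8]{EGNO15}. We call the prolongation
\emph{normalized} if $d=\bar d$. For a pivotal structure
$\bar d(X)=d(X^*)$. Thus the spherical structures on $\D$ extending $j$ are
the normalized prolongations with $w=1$.

\begin{prop}\label{pr:spherical}
Suppose every $a_g$ is trivial. Then a normalized prolongation exists, and
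is unique up to a sign on each component other than $\D_1$. Its cocycle
defines a class $[w]\in H^2(G,\pm1)$, and $j$ extends to a spherical
structure on $\D$ if and only if this class is trivial. Every such extension
is $G$-invariant.
\end{prop}

\begin{proof}
Choose a prolongation, and let $\delta$ be $d$ or $\bar d$. For simple
$X,Y\in\D_g$ we evaluate $\delta(Y\otimes X^*\otimes X)$ in two ways. Since
$\delta=d$ on $\D_1$, the result is
$$d(Y\otimes X^*)\,\delta(X)=\delta(Y)\,d(X^*\otimes X).$$
Here $d(X^*\otimes X)=w(g^{-1},g)d(X^*)d(X)\neq0$. Hence $d$ and $\bar d$ are
proportional on $\D_g$. Multiplying $j$ by $\lambda$ on $\D_g$ multiplies
their ratio by $\lambda^2$, which proves the first claim.

For $X\in\D_g$ and $Y\in\D_h$ we have
$$d(X\otimes Y)=w(g,h)d(X)d(Y),\qquad
\bar d(X\otimes Y)=w(g,h)^{-1}\bar d(X)\bar d(Y).$$
So $w=\pm1$ for a normalized prolongation. Changing the signs changes $w$ by
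an arbitrary normalized coboundary, and the criterion follows.

Finally, for a pivotal structure on $\D$ the isomorphism
$X\otimes Y\cong g(Y)\otimes X$ gives $d(g(Y))=d(Y)$. A pivotal structure is
determined by the dimensions of the simple objects, so it is $G$-invariant.
\end{proof}

\section{Modular Extensions of Super-Modular Categories}

In this section $\B$ is a ribbon tensor category, not assumed semisimple.
Its M\"uger center is $\sVec$ or $\Rep(\Z_2)$, with simple objects $\one$ and
$f$. We call $f$ a \emph{fermion} in the first case, where $c_{f,f}=-1$, and
a \emph{boson} in the second. Its twist is $\pm1$. Following
\cite{Sawin02}, we call $f$ \emph{odd} if $\theta_f=-1$ and \emph{even} if
$\theta_f=1$.

Let $\M$ be a minimal nondegenerate extension of $\B$. The monodromy with
$f$ has square one, and gives a faithful $\Z_2$-grading
$$\M=\B\oplus\M_-,\qquad \mu_{f,X}=-1\ \text{ for }X\in\M_-.$$

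\subsection{Extending the twist}

\begin{prop}\label{pr:twist}
The twist of $\B$ extends to a twist on $\M$ in each of the following cases:
\begin{alist}
\item $f$ is an odd fermion;
\item some simple $X\in\M_-$ has $f\otimes X\not\cong X$.
\end{alist}
Whenever it extends there are exactly two extensions, and they differ by a
sign on $\M_-$.
\end{prop}

\begin{proof}
Apply Section 1.2 to the $\Z_2$-grading and $j=u\theta$. By
Lemma~\ref{lm:transparent} the object $a$ belonging to $\M_-$ is $\one$ or
$f$. Suppose it is $\one$. The cocycle of a prolongation then has a single
value which might differ from $1$. Multiplying the prolongation by $\lambda$
on $\M_-$ divides this value by $\lambda^2$, so exactly two prolongations are
pivotal. It remains to exclude $a=f$.

In case (b) this is immediate, since $a=f$ would give
$X\otimes f\cong X^{**}\cong X$ for all $X\in\M_-$.

In case (a) we have $j_f=-u_f$, so Equation~(\ref{eq:u}) gives
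$u_{f\otimes X}=j_f\otimes u_X$ for $X\in\M_-$. If $a=f$, use
Equation~(\ref{eq:psi}) to define a natural isomorphism on $\M_-$ by
$$\phi_X=c_{X,f}\,\psi_X^{-1}u_X\colon X\to f\otimes X.$$
In $\phi_{f\otimes X}$ the two factors $j_f$ cancel. Also
$$c_{f\otimes X,f}=(c_{f,f}\otimes\id_X)(\id_f\otimes\,c_{X,f})
=-\id_f\otimes\,c_{X,f}.$$
Hence $\phi_{f\otimes X}=-\id_f\otimes\,\phi_X$. But naturality of $\phi$ with
respect to the morphism $\phi_X$ itself says that
$$\phi_{f\otimes X}\,\phi_X=(\id_f\otimes\,\phi_X)\,\phi_X.$$
As $\phi_X$ is invertible and $\M_-\neq0$, this is a contradiction.
\end{proof}

Suppose the twist has been extended to $\M$. Define its \emph{transpose}
$\theta'$ by $(\theta'_X)^*=\theta_{X^*}$. This is again a twist, and it
agrees with $\theta$ on $\B$. So $\theta'\theta^{-1}$ is a tensor automorphism
of the identity which is trivial on $\B$. By Lemma~\ref{lm:functors} it is a
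scalar on $\M_-$, necessarily of square one. Thus
\begin{equation}\label{eq:sign}
\theta'=s(\M)\,\theta\ \text{ on }\M_-,\qquad s(\M)=\pm1.
\end{equation}
The sign is the same for both extensions of the twist, and they are ribbon
structures exactly when $s(\M)=1$.

\subsection{Integrals and the unknot with odd framing}

The coend $L=\int^{X\in\M}X^*\otimes X$ is a Hopf algebra in $\M$, with
multiplication $m$, counit $\epsilon$ and antipode $S$
\cite{Majid93,Lyubashenko95}. We recall the facts we need, none of which
requires a ribbon structure.
\begin{enumerate}
\item Natural endomorphisms of $X$ correspond bijectively to morphisms
$L\to\one$, and natural endomorphisms of $X\otimes Y$ to morphisms
$L\otimes L\to\one$. If $\theta_X$ corresponds to $\vartheta$, then
$\theta_{X\otimes Y}$ corresponds to $\vartheta m$ and the transpose $\theta'$
to $\vartheta S$.
\item The pairing $\omega\colon L\otimes L\to\one$ corresponding to the
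monodromy is nondegenerate, because the M\"uger center of $\M$ is trivial
\cite{Shimizu19}.
\item Every morphism $\one\to L$ is central in $L$. This follows from the
braided commutativity of $L$ \cite{Majid93}.
\item There are an invertible object $I$, a left integral
$\Lambda\colon I\to L$ and a left cointegral $\lambda\colon L\to I$ with
$\lambda\Lambda=\id_I$ \cite{BKLT00}.
\end{enumerate}
For a twist $\theta$, the composite $\vartheta\Lambda$ is the value of the
$+1$-framed unknot labeled by the integral. The next lemma says that this
value is nonzero and survives reversal of the unknot, whether or not
$\theta$ is ribbon.

\begin{lem}\label{lm:unknot}
Let $\theta$ be a twist on a nondegenerate braided tensor category. Then
$I\cong\one$, $\vartheta\Lambda\neq0$ and $S\Lambda=\Lambda$.
\end{lem}

\begin{proof}
Let $\Theta$ be the automorphism of $L$ induced by
$\id_{X^*}\otimes\,\theta_X$. The defining equation of a twist reads
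$\vartheta m=\omega(\Theta\otimes\Theta)$. Composing with
$\id_L\otimes\Lambda$ gives
$$\epsilon\otimes\vartheta\Lambda=\omega(\Theta\otimes\Theta\Lambda).$$
The right side is nonzero by Property 2. So
$\vartheta\Lambda\colon I\to\one$ is nonzero, and we may take $I=\one$.

By Property 3, $\Lambda$ is now a two-sided integral. For $x\colon\one\to L$
the antipode axiom and the left integral property give
$(1\otimes x)\Delta(\Lambda)=(Sx\otimes1)\Delta(\Lambda)$ in the algebra
$L\otimes L$. Applying $\id\otimes\lambda$ we get, in Sweedler's notation,
$$Sx=\Lambda_{(1)}\,\lambda(x\Lambda_{(2)}).$$
No braiding appears, because the source of $x$ is $\one$. Put $x=\Lambda$.
Since $\Lambda$ is a right integral, the right side is $\Lambda$.
\end{proof}

\begin{prop}\label{pr:ribbon}
If $f$ is odd, every twist on $\M$ extending that of $\B$ is a ribbon
structure.
\end{prop}

\begin{proof}
The grading of $\M$ gives an algebra grading $L=L_+\oplus L_-$, where $L_+$
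is the coend of $\B$. Write $\Lambda=\Lambda_++\Lambda_-$. Let $e$ be the
composite $\one\to f^*\otimes f\to L_+$, the first map being the inverse of
the evaluation. Then $\epsilon(e)=1$, so $e\Lambda=\Lambda$ and therefore
$e\Lambda_+=\Lambda_+$.

For $X\in\B$ we have $\theta_{f\otimes X}=-\id_f\otimes\,\theta_X$. That is,
$\vartheta m(e\otimes\id)=-\vartheta$ on $L_+$. Consequently
$$\vartheta\Lambda_+=\vartheta(e\Lambda_+)=-\vartheta\Lambda_+,$$
so $\vartheta\Lambda_+=0$. By Lemma~\ref{lm:unknot} and
Equation~(\ref{eq:sign}),
$$0\neq\vartheta\Lambda_-=\vartheta\Lambda=\vartheta S\Lambda
=\vartheta\Lambda_++s(\M)\,\vartheta\Lambda_-=s(\M)\,\vartheta\Lambda_-.$$
Hence $s(\M)=1$.
\end{proof}

The same cancellation has a second consequence, needed in Section 3.

\begin{lem}\label{lm:invariant}
Suppose that $f$ is odd and $\M$ is a minimal modular extension. A braided
autoequivalence of $\M$ which preserves $\B$ and its twist preserves the twist
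of $\M$.
\end{lem}

\begin{proof}
Otherwise it exchanges the two extensions of Proposition~\ref{pr:twist}, and
they have the same Gauss sum $\sum_Xd(X)^2\theta_X$. The terms with $X\in\B$
cancel under $X\mapsto f\otimes X$, and the numbers $d(X)^2$ are the same for
both extensions. So the two Gauss sums are opposite. But the Gauss sum of a
modular category is nonzero \cite[Section 8.15]{EGNO15}.
\end{proof}

\subsection{The sixteen extensions}

Let $f$ be a fermion, and let $\N=\sVec\oplus\,\N_-$ be a minimal nondegenerate
extension of $\sVec$, with fermion $f_\N$. Put $b=f\boxtimes f_\N$. Then $\M*\N$
is the category of modules over $\one\oplus b$ in
$$(\B\boxtimes\sVec)\oplus(\M_-\boxtimes\N_-).$$
This makes sense without semisimplicity. The first summand yields $\B$, and $f$
has monodromy $-1$ with everything coming from the second. Hence the
centralizer of $\B$ is $\sVec$ and $f$ is not transparent, so $\M*\N$ is again a
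minimal nondegenerate extension.

\begin{thm}\label{th:sixteen}
Let $\B$ be a slightly degenerate ribbon tensor category and $\M$ a minimal
nondegenerate extension.
\begin{alist}
\item If $\theta_f=-1$, the ribbon structure of $\B$ extends to $\M$ in exactly
two ways.
\item If $\theta_f=1$, it extends to $\M*\N$ for exactly four of the sixteen
categories $\N$, in two ways for each.
\end{alist}
\end{thm}

\begin{proof}
Part (a) is Propositions~\ref{pr:twist}(a) and~\ref{pr:ribbon}. For part (b)
we are free to replace $\M$ by any $\M*\N$.

We first arrange that the twist extends to $\M$. By
Proposition~\ref{pr:twist}(b) it does unless every simple $X\in\M_-$ has an
isomorphism $\alpha\colon f\otimes X\to X$. In that case let $\N$ be an Ising
category, with noninvertible simple object $\sigma$. The object
$X\boxtimes\sigma$ has two nonisomorphic module structures, in which $b$ acts
by $\pm\alpha\boxtimes\beta$ for a suitable
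$\beta\colon f_\N\otimes\sigma\to\sigma$. Tensor either one with $f$, and
identify the underlying object with $X\boxtimes\sigma$ by
$\alpha\boxtimes\id$. To act, $b$ must first cross $f$, so its action is
multiplied by $c_{f,f}=-1$. Thus $f$ exchanges two simple objects of
$(\M*\N)_-$, and Proposition~\ref{pr:twist}(b) applies to $\M*\N$.

So assume that the twist extends to $\M$, and let $\N$ be pointed. Choose a
character $\chi$ of its group with $\chi(f_\N)=-1$, and give it the twist
$\theta_x=c_{x,x}\chi(x)$. Then $f_\N$ is even, and $s(\N)=\chi(x)^{-2}$ for
simple $x\in\N_-$. This sign is $+1$ for the four categories with group
$\Z_2\times\Z_2$ and $-1$ for the four with group $\Z_4$. The product twist on
$\M\boxtimes\N$ is trivial on $b$. It therefore descends to a twist on $\M*\N$
extending that of $\B$, and
$$s(\M*\N)=s(\M)\,s(\N).$$
Hence exactly four of the eight pointed categories give ribbon extensions.

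It remains to rule out the Ising categories. In any extension to which the
twist extends we have $\theta_{f\otimes X}=-\id_f\otimes\,\theta_X$ on the
nontrivial component, so $f$ fixes no simple object there. This applies to
$\M$. So for $\N$ Ising and $X\in\M_-$ simple, the free module on
$X\boxtimes\sigma$ is simple. It is fixed by $f$, because
$f_\N\otimes\sigma\cong\sigma$. Hence the twist does not extend to $\M*\N$.
\end{proof}

\begin{thm}\label{th:exist}
Every super-modular category has a minimal modular extension. Its ribbon
structure extends to all sixteen minimal nondegenerate extensions if the
fermion is odd, and to exactly four if the fermion is even.
\end{thm}

\begin{proof}
Combine Theorem~\ref{th:sixteen} with the three facts recalled in Section 1.1.
\end{proof}

\begin{rem}
For nonsemisimple $\B$, Theorem~\ref{th:sixteen} reduces the existence of a
minimal nondegenerate ribbon extension to that of a braided one. The latter
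question, raised in \cite{DS26}, is not addressed here.
\end{rem}

\begin{rem}
If $\B$ is premodular and $f$ is an odd \emph{boson}, the ribbon structure
again extends to every $\M$. Indeed $\Tr(u_f)=1$, so Equation~(\ref{eq:u})
gives $\Tr(u_{f\otimes X})=-\Tr(u_X)\neq0$ for simple $X\in\M_-$. Hence
$f\otimes X\not\cong X$, and Propositions~\ref{pr:twist}(b)
and~\ref{pr:ribbon} apply. For an even boson, the remaining case, there is a
counterexample in Section 3.3.
\end{rem}

\subsection{Congruence subgroups}

Let $\B$ be super-modular, so that $d(f)=-\theta_f$. In the vector space with
basis its simple objects, let $V$ be the span of the vectors
$[X]+d(f)[f\otimes X]$. Write $\mathbf S$ and $\mathbf T$ for the Hopf link and
twist matrices, and $\mathfrak s,\mathfrak t$ for the corresponding generators
of $\mathrm{SL}_2(\Z)$. For a unitary category with a minimal modular
extension the following is due to Bonderson, Rowell, Wang and Zhang
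\cite{BRWZ18}, and the deduction is theirs. For even $f$ the representation is
that of Lacabanne's $\Z$-modular datum \cite{Lacabanne21}.

\begin{cor}
If $f$ is odd, $\mathbf S$ and $\mathbf T^2$ define a projective representation
of $\langle\mathfrak s,\mathfrak t^2\rangle$ on $V$. If $f$ is even, $\mathbf S$
and $\mathbf T$ define one of $\mathrm{SL}_2(\Z)$. In both cases the kernel is a
congruence subgroup.
\end{cor}

\begin{proof}
Choose a minimal modular extension $\M$. For simple $X\in\B$ and $Y\in\M$ we
have $\mathbf S_{f\otimes X,Y}=\pm d(f)\mathbf S_{X,Y}$, the sign being the
monodromy of $f$ with $Y$. Also $\mathbf S_{X,f\otimes Y}=d(f)\mathbf S_{X,Y}$.
So the matrix $\mathbf S$ of $\M$ preserves $V$ and agrees there with that of
$\B$. The same is true of $\mathbf T^2$, and of $\mathbf T$ if $f$ is even.

By Ng and Schauenburg \cite{NS10}, the kernel of the projective representation
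of a modular category contains the principal congruence subgroup whose level is
the order of $\mathbf T$. If $f$ is odd this order is even, so that subgroup
lies in $\langle\mathfrak s,\mathfrak t^2\rangle$.
\end{proof}

\section{Arbitrary M\"uger Centers}

\subsection{A grading by the group of the center}

Let $\B$ be any premodular category and $\M$ a minimal nondegenerate extension.
By Deligne's theorem \cite[Section 9.9]{EGNO15} the M\"uger center of $\B$ is
$\E=\Rep(G,z)$. Here $G$ is a finite group, $z$ is central with $z^2=1$, and the
braiding is that of super vector spaces with parity given by $z$. The twist on
$\E$ is a tensor automorphism of the identity, so it is the action of a central
element $t$, and the ribbon condition gives $t^2=1$. The dimension of a
representation is the trace of $zt$. Thus the simple transparent objects all have
positive dimension if and only if $t=z$.

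Put $A=\langle z,t\rangle$ and $Q=G/A$. Then $\T=\Rep(Q)$ is a Tannakian
subcategory of $\E$ with trivial twist. Let $\D$ be the de-equivariantization of
$\M$ by $\T$, that is, the category of modules over the algebra of functions on
$Q$, and let $F\colon\M\to\D$ be the free module functor. Recall from
\cite[Section 4.4]{DGNO10} that $\D$ is a $Q$-crossed braided fusion category
whose category of equivariant objects is $\M$. Because $\M$ is nondegenerate, the
$Q$-grading is faithful and its neutral component, which we call $\D_A$, is
nondegenerate. On $\E$ the functor $F$ is restriction to
$\Rep(A,z)\subset\D_A$.

The de-equivariantization $\B_0$ of $\B$ lies in $\D_A$ and inherits a
$Q$-invariant ribbon structure \cite{Bruguieres00}.

\begin{lem}\label{lm:grading}
The $Q$-grading of $\D$ refines to a faithful $G$-grading with neutral component
$\B_0$. With $G$ acting through $Q$, the category $\D$ is $G$-crossed braided.
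\end{lem}

\begin{proof}
Let $V\in\E$, and let $X\in\D$ have degree $q\in Q$. Compose
$\mu_{F(V),X}$ with the equivariant structure $q(F(V))\to F(V)$. This gives an
automorphism $\nu_{V,X}$ of $F(V)\otimes X$, natural in $V$ and $X$. Extended
additively in $X$, it satisfies $\nu_{V,F(Y)}=F(\mu_{V,Y})$ for $Y\in\M$.

Let $X$ be simple. For simple $V$ the central subgroup $A$ acts by a character, so
$F(V)$ is a multiple of one invertible object. It follows that
$\nu_{V,X}=\gamma_V\otimes\id_X$ for a unique automorphism $\gamma_V$ of $F(V)$. By
naturality the same holds for all $V$. One hexagon axiom shows that $\gamma$ is a
tensor automorphism of the restriction functor, and hence an element
$\gamma(X)\in G$. The other shows that every simple summand of $X\otimes Y$ has
element $\gamma(X)\gamma(Y)$. We have defined a $G$-grading. The same recipe with
$V\in\T$ gives the $Q$-grading, so ours refines it.

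Every simple object of $\D$ is a summand of $F(Y)$ for some simple $Y\in\M$. The
summands of $F(Y)$ form one $Q$-orbit, and the crossed braiding shows that their
degrees are conjugate. They have degree $1$ exactly when $Y\in\E'=\B$. So
$\D_1=\B_0$.

On $\D_A$ the grading takes values in $A$ and records the monodromy with the
invertible objects of $\Rep(A,z)$. If its support were a proper subgroup, a
nontrivial one of these would be transparent in $\D_A$. So it is faithful on
$\D_A$, and hence on $\D$.
\end{proof}

\subsection{The obstruction}

Section 1 now applies to the $G$-grading of $\D$ and the spherical structure of
$\B_0$. It provides invertible objects $a_g$, transparent in $\B_0$. Since $\B_0$
is the centralizer of $\Rep(A,z)$ in $\D_A$, they are characters of $A$. If they
are all trivial, Proposition~\ref{pr:spherical} provides a class which we write as
$$w(\B,\M)\in H^2(G,\pm1).$$

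\begin{thm}\label{th:criterion}
The ribbon structure of a premodular category $\B$ extends to a minimal
nondegenerate extension $\M$ if and only if every $a_g$ is trivial and
$w(\B,\M)$ is trivial.
\end{thm}

\begin{proof}
By Proposition~\ref{pr:spherical}, the conditions say that the spherical structure
of $\B_0$ extends to $\D$. Such an extension is $Q$-invariant. It therefore defines
a spherical structure on the category $\M$ of equivariant objects, with
$d(Y)=d(F(Y))$. On $\B$ this has the given dimensions, so it is the given
structure.

Conversely, suppose the ribbon structure extends to $\M$. The algebra of functions
on $Q$ has trivial twist and nonzero dimension, so its category of modules $\D$
inherits a spherical structure preserved by $F$ \cite{KO02}. This extends that of
$\B_0$.
\end{proof}

In general the outcome depends on $\M$, as Theorem~\ref{th:sixteen}(b) shows, and
each of the finitely many extensions has to be tested. When the transparent objects
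have positive dimensions a single test suffices. No condition is placed on the
dimensions of the other objects.

\begin{thm}\label{th:positive}
Let $\B$ be premodular with M\"uger center $\Rep(G,z)$, and suppose its simple
transparent objects have positive dimensions. Let $\M$ be a minimal nondegenerate
extension.
\begin{alist}
\item Every $a_g$ is trivial, and $w(\B,\M)$ lies in the image of the inflation map
$H^2(G/\langle z\rangle,\pm1)\to H^2(G,\pm1)$.
\item $\B$ has a minimal modular extension if and only if $w(\B,\M)$ is trivial. In
that case its ribbon structure extends to every minimal nondegenerate extension.
\end{alist}
\end{thm}

\begin{proof}\mbox{}
\begin{alist}
\item Here $A=\langle z\rangle$. If $z=1$ then $\D_A=\B_0$. Otherwise $\B_0$ is
super-modular with an odd fermion, and $\D_A$ is a minimal nondegenerate extension
of it. The ribbon structure then extends to $\D_A$ by Theorem~\ref{th:sixteen}(a),
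and the extension is $Q$-invariant by Lemma~\ref{lm:invariant}.

In either case we may apply Section 1 to the $Q$-grading. Its neutral component
$\D_A$ is nondegenerate. So Lemma~\ref{lm:transparent} and
Proposition~\ref{pr:spherical} give a normalized prolongation, with a cocycle on
$Q$. It is also a normalized prolongation for the $G$-grading, and its cocycle on
$G$ is the inflated one.

\item By Theorem~\ref{th:criterion} and Fact 2 of Section 1.1, it suffices to show
that if the ribbon structure extends to $\M$ then it extends to every $\M*\N$. The
category $\N$ has integer Frobenius--Perron dimension $|G|^2$, so it has a spherical
structure with positive dimensions \cite[Propositions 8.23 and 8.24]{ENO05}. On $\E$
this agrees with that of $\B$. Hence $\bigoplus_VV\boxtimes V^*$ has trivial twist and
nonzero dimension in $\M\boxtimes\N$. Its local modules inherit a ribbon structure
\cite{KO02}, which extends that of $\B$. \qedhere
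\end{alist}
\end{proof}

\subsection{Realizing the obstruction}

\begin{thm}\label{th:realize}
Let $G$ be a finite group and $z$ a central element with $z^2=1$. Every class
inflated from $H^2(G/\langle z\rangle,\pm1)$ equals $w(\B,\M)$ for some $\B$ and $\M$
as in Theorem~\ref{th:positive}.
\end{thm}

\begin{proof}
Let $Q=G/\langle z\rangle$, and let $\widehat Q$ be the central extension of $Q$ by
$\pm1$ with a given class $x$. Form the fiber product $\Gamma=G\times_Q\widehat Q$.
The kernel of $\Gamma\to Q$ is the central subgroup
$K=\langle z\rangle\times\{\pm1\}$. Let $\chi\colon K\to\pm1$ be the second
projection.

Let $\M$ be the Drinfeld center of $\Vect_\Gamma$. Its objects are $\Gamma$-graded
spaces with a compatible action of $\Gamma$. Embed $\E=\Rep(G,z)$ by placing the even
part of a representation in degree $1$ and the odd part in degree $(z,1)$. Put
$\B=\E'$. Since $\E''=\E$, the M\"uger center of $\B$ is $\E$ and $\M$ is a minimal
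nondegenerate extension.

The objects of $\B$ centralize $\Rep(Q)$, so they are supported on $K$, and $\B$ is
$K$-graded. Give $\B$ the spherical structure obtained by multiplying the positive one
by $\chi(\kappa)$ in degree $\kappa$. On $\E$ it is still positive.

The category $\D$ consists of $\Gamma$-graded spaces with a compatible action of $K$.
So $\D=\Vect_\Gamma\boxtimes\Rep(K)$, and its $Q$-grading is induced by its
$\Gamma$-grading. Choose a section $\sigma\colon Q\to\Gamma$ with $\sigma(1)=1$, and
multiply the positive spherical structure of $\D$ by $\chi(\kappa)$ in degree
$\sigma(q)\kappa$. The result is a normalized prolongation of the structure of $\B_0$.
Its cocycle is inflated from
$$(q,q')\mapsto\chi\big(\sigma(q)\sigma(q')\sigma(qq')^{-1}\big),$$
which represents $x$.
\end{proof}

\begin{cor}
Fix $(G,z)$, and consider the premodular categories with M\"uger center $\Rep(G,z)$,
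of positive dimensions, which have a minimal nondegenerate extension. They all have a
minimal modular extension if and only if the inflation map
$H^2(G/\langle z\rangle,\pm1)\to H^2(G,\pm1)$ is zero. \qed
\end{cor}

\begin{rem}
The map is zero when $G/\langle z\rangle$ has odd order, and when $G$ is cyclic and
$z\neq1$. The first case in which it is not is $G=\Z_2$ with $z=1$, an even boson. The
construction then has $\Gamma=\Z_4$ and gives a pointed category with eight simple
objects. It has two minimal nondegenerate extensions and no minimal modular one.
\end{rem}

\end{document}
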